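\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp threshold for local minimizers]{The sharp threshold for uniqueness of local minimizers of the interaction energy with mildly repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the interaction energy on the line with potential $|x|^p/p-|x|^q/q$, $p>q\ge2$, in the $\la$-Wasserstein topology, $1\le\la<\infty$. We prove that two equal Dirac masses at unit distance form the only local minimizer if $(1-2^{1-p})/p\le(1-2^{1-q})/q$, and that they do not form a local minimizer otherwise. Uniqueness of local minimizers was known for sufficiently large $p$, and the exact threshold was open even for global minimizers. For $q>2$ and $p$ slightly below the threshold, we show that the local minimizer is again unique and is an explicit sum of three Dirac masses.
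\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\cP(\R)$ be the set of Borel probability measures on the line. The subject of this paper is the \emph{interaction energy}
\begin{equation}\label{energy}
E(\rho)=\frac12\iint V(x-y)\,d\rho(x)d\rho(y),\qquad \rho\in\cP(\R),
\end{equation}
with the power-law potential
\[
V(x)=V_{p,q}(x)=\frac{|x|^p}{p}-\frac{|x|^q}{q},\qquad p>q\ge2.
\]
Its Wasserstein gradient flow is the aggregation equation
\[
\partial_t\rho=\partial_x\big(\rho\,(V'*\rho)\big),
\]
in which particles repel at distances less than one and attract at larger distances; see \cite{ags}. For $q\ge2$ the potential is called \emph{mildly repulsive}. Such repulsion does not prevent concentration, and for $q>2$ every global minimizer has finite support \cite{bclr,cfp}.

Kang, Kim, Lim and Seo \cite[Theorem 1]{kkls} proved that for each $q\ge2$ and all sufficiently large $p$, the measure
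\[
\rho^*=\tfrac12(\delta_0+\delta_1)
\]
is, up to translation, the only local minimizer of \eqref{energy} in the Wasserstein metric $d_\la$, $1\le\la<\infty$. They asked how large $p$ must be, and conjectured that $p>q$ suffices once $q$ is large.

Later progress has concerned global minimizers. Lim and McCann \cite{lm} showed that in $\R^d$ the regular simplex is the minimizer for large $p$. Davies, Lim and McCann \cite{dlm1,dlm2} found a threshold $\alpha_{\Delta^d}(q)$ such that the simplex is the unique minimizer for $p>\alpha_{\Delta^d}(q)$ and is not a minimizer for $q<p<\alpha_{\Delta^d}(q)$. On the line they proved that $\alpha_{\Delta^1}(2)=3$, and that $\alpha_{\Delta^1}(q)$ is at most the largest solution $p$ of $(3/2)^p/p=(3/2)^q/q$. They also obtained a lower bound from the failure of the Euler--Lagrange inequality, and asked whether that bound is sharp \cite[Remark 1.6]{dlm2}. See \cite{davies} for further bounds, and \cite{ls} for the effect of small diffusion above the threshold. Below the threshold, Frank \cite{frank} found the minimizer for $q=2<p<3$, while the structure of minimizers for $q>2$ is posed as an open problem in \cite{dlm2}.

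These results rest on convexity of the energy when $q=2$, and on a principle which compares minimal energies for different exponents. Convexity is lost for $q>2$, and the comparison principle does not exclude local minimizers of higher energy. Here we find the exact threshold on the line, for local and global minimizers at once.

For $1\le\la<\infty$, recall that
\[
d_\la(\mu,\nu)=\Big[\inf_{\pi}\iint|x-y|^\la\,d\pi(x,y)\Big]^{1/\la}\in[0,\infty],
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. We call $\rho$ a \emph{$d_\la$-local minimizer} if $E(\rho)<\infty$ and $E(\rho)\le E(\rho')$ whenever $d_\la(\rho,\rho')$ is small enough. If $\rho$ has a finite moment of order $\la$, the first requirement follows from the second, by approximation with compactly supported measures. Measures which differ by a translation are identified.

The threshold is described by the function
\[
\phi(t)=\frac1t\Big(\frac12-2^{-t}\Big),\qquad \phi'(t)=\frac{t\log2+1-2^{t-1}}{t^2\,2^t},\qquad t>0.
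\]
The numerator of $\phi'$ is concave, positive at $t=0$, and has one positive zero $q^*=2.4213\ldots$. So $\phi$ increases on $(0,q^*]$ and decreases on $[q^*,\infty)$. Also $\phi(2)=\phi(3)$. For $q\ge2$ we define
\[
p^*(q)=\text{the largest solution $p$ of }\ \phi(p)=\phi(q).
\]
Thus $p^*$ decreases from $3$ to $q^*$ on $[2,q^*]$, and $p^*(q)=q$ for $q\ge q^*$. When $p>q$, the conditions $p\ge p^*(q)$ and $\phi(p)\le\phi(q)$ are equivalent.

\begin{thm}\label{main}
Let $p>q\ge2$ and $1\le\la<\infty$.\\
(1) If $p\ge p^*(q)$, then $\rho^*$ is the only $d_\la$-local minimizer of \eqref{energy}, and hence the only global minimizer.\\
(2) If $p<p^*(q)$, then $\rho^*$ is not a $d_\la$-local minimizer.
\end{thm}

\begin{remark}
Part (2) comes from moving a little mass to the midpoint. This test, the function $\phi$ and the number $q^*$ are due to \cite[Section 4]{kkls}; see also \cite[Section 4]{dlm2}. The new statement is (1). It proves the conjecture of \cite{kkls} with the optimal constant, and gives positive answers to questions Q2 and Q3 there. It also shows that $\alpha_{\Delta^1}=p^*$, so the Euler--Lagrange bound of \cite{dlm2} is sharp for $d=1$. The restriction $\la<\infty$ is necessary: for $q>2$, every $m\delta_0+(1-m)\delta_1$ with $0<m<1$ is a $d_\infty$-local minimizer \cite[Theorem 2]{kkls}.
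\end{remark}

The second theorem describes what replaces $\rho^*$. It answers question Q1 of \cite{kkls} near the threshold. Write $c_t=1-2^{2-t}$.

\begin{thm}\label{sub}
Let $2<q<q^*$. There is $p_1(q)\in(q,p^*(q))$ such that for $p_1(q)<p<p^*(q)$ and $1\le\la<\infty$, the only $d_\la$-local minimizer of \eqref{energy}, and hence the only global minimizer, is
\[
\frac{1-m}2\,\delta_0+m\,\delta_{L/2}+\frac{1-m}2\,\delta_L,\qquad
L=\Big(\frac{1-c_qm}{1-c_pm}\Big)^{\frac1{p-q}}.
\]
Here $m$ is the unique solution in $(0,1)$ of
\begin{equation}\label{mass}
\frac{1+c_p-2c_pm}{p\,(1-c_pm)}=\frac{1+c_q-2c_qm}{q\,(1-c_qm)}.
\end{equation}
Moreover, $m\to0$ and $L\to1$ as $p\nearrow p^*(q)$.
\end{thm}

\begin{example}
For $q=2.1$ we have $p^*(q)\approx2.83$. At $p=2.5$ the formulas above give $m\approx0.15973$ and $L\approx1.09735$. This is the competitor found numerically in \cite[Example 1]{kkls}. Our proof gives no value for $p_1(q)$, so we do not claim that this particular measure is a minimizer.
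\end{example}

The proof of Theorem \ref{main} does not try to locate the support. We use the Euler--Lagrange conditions at its two extreme points, and the second variation in two directions: dilation, and transfer of mass to the extreme points. These give relations among a few moments of the measure, which turn out to be inconsistent if there is any mass between the extreme points.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 that of Theorem \ref{sub}. In Section 4 we deduce a sharp moment inequality and list some open questions.

\section{Proof of Theorem \ref{main}}

We write $r=p-q$ and $W_\rho=V*\rho$. The following definition collects the necessary conditions that we shall use.

\begin{mydef}
Let $L\ge0$, and let $\rho\in\cP(\R)$ be supported in $[0,L]$. Let $F(\ep,\eta)$ be the energy of the image of $(1-\ep)\rho+\frac\ep2(\delta_0+\delta_L)$ under the map $x\mapsto e^\eta x$. The pair $(\rho,L)$ is \emph{admissible} if\\
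(A1) $W_\rho\ge2E(\rho)$ on $\R$, with equality at $0$ and at $L$;\\
(A2) $V(L)\le0$;\\
(A3) the Hessian of $F$ at $(0,0)$ is positive semidefinite.
\end{mydef}

Since $\int W_\rho\,d\rho=2E(\rho)$, condition (A1) implies
\begin{equation}\label{EL}
W_\rho=2E(\rho)\quad\text{and}\quad W_\rho'=0\qquad\text{on }\supp(\rho)\cup\{0,L\}.
\end{equation}
A single Dirac mass violates (A1), because $V(1)<0$. In particular $L>0$.

Conditions (A1) and (A2) are standard for minimizers; see \cite{bclr}, \cite[Lemmas 2.3 and 2.6]{cfp} and \cite[Lemma 1]{kkls}. We include their short proofs.

\begin{lem}\label{necessary}
A $d_\la$-local minimizer $\rho$ has compact support. If it is translated so that the convex hull of its support is $[0,L]$, then $(\rho,L)$ is admissible.
\end{lem}

\begin{proof}
Take $x_1,x_2\in\supp(\rho)$, and let $\nu$ be the difference of the normalized restrictions of $\rho$ to small intervals around $x_1$ and $x_2$. For small $\ep$, both $\rho\pm\ep\nu$ are probability measures $d_\la$-close to $\rho$. Hence
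\[
0\le E(\rho+\ep\nu)+E(\rho-\ep\nu)-2E(\rho)=2\ep^2E(\nu).
\]
Shrinking the intervals gives $V(x_1-x_2)\le0$. So the support is compact and (A2) holds.

Comparison with $(1-\ep)\rho+\ep\delta_x$ gives $W_\rho(x)\ge2E(\rho)$. Equality then holds on $\supp(\rho)$, which contains $0$ and $L$. This is (A1).

Finally, $(0,0)$ is a local minimum of $F$ on the half-plane $\ep\ge0$. Thus $\partial_\eta F(0,0)=0$, while $\partial_\ep F(0,0)=0$ by (A1). The Hessian form is therefore nonnegative on a half-plane, and hence everywhere.
\end{proof}

For $0\le x\le1$, define
\[
\sigma_t(x)=x^t+(1-x)^t,\qquad T_t(x)=\sigma_{t-1}(x)-\sigma_t(x)=x(1-x)\,\sigma_{t-2}(x),
\]
\begin{equation}\label{defh}
h(x)=1-\frac{p\sigma_q(x)-q\sigma_p(x)}r=\frac{pq}{r}\big(V(x)+V(1-x)-V(1)\big).
\end{equation}
On $[0,1]$, the function $h$ is a positive multiple of $W_{\rho^*}-2E(\rho^*)$, and
\begin{equation}\label{mid}
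h(\tfrac12)=\frac{2pq}r\big(\phi(q)-\phi(p)\big).
\end{equation}
Given an admissible pair $(\rho,L)$, let $\mu\in\cP([0,1])$ be the image of $\rho$ under $x\mapsto x/L$. We use the moments
\[
s_t=\int\sigma_t\,d\mu,\qquad \tau_t=\int T_t\,d\mu,\qquad D_t=2\iint|x-y|^t\,d\mu(x)d\mu(y),
\]
and the abbreviations
\begin{gather*}
\kappa=L^r,\qquad K=\frac{q(\kappa-1)}r,\qquad u=D_q,\qquad z=\frac{s_q-u}q,\\
a=\frac{s_q-s_p}r,\qquad g=\frac{\tau_q-\tau_p}r,\qquad I=\int h\,d\mu.
\end{gather*}

\begin{lem}\label{relations}
Let $p>q\ge2$, and let $(\rho,L)$ be admissible. Then
\begin{gather}
\kappa s_{p-1}=s_{q-1},\qquad \kappa D_p=D_q,\qquad \kappa s_p=u+pz,\label{R1}\\
qz=Ks_p-qa=qg-K\tau_p,\label{R2}\\
I=1-s_q-qa=1-s_p-pa=1-u-Ks_p,\label{R3}\\
0<u\le\min\{s_q^2,\ \kappa s_p^2\},\label{R4}\\
u-1+K\ge 2pqz^2/u.\label{R5}
\end{gather}
If $\mu((0,1))=0$, then $L=1$ and $\rho=\rho^*$. If $\mu((0,1))>0$, then $0<s_q<1$, $0<K\le1$, and $a,z,\tau_p>0$.
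\end{lem}

\begin{proof}
We have $V(Lx)=L^q(\kappa|x|^p/p-|x|^q/q)$. By \eqref{EL},
\[
W_\rho'(L)-W_\rho'(0)=0,\qquad \int xW_\rho'\,d\rho=0,\qquad W_\rho(0)+W_\rho(L)=4E(\rho).
\]
These are the three identities in \eqref{R1}, in the same order. It follows that $rz=\kappa s_p-s_q=\tau_q-\kappa\tau_p$, which is \eqref{R2}. The first two expressions in \eqref{R3} come from \eqref{defh}, and the third then comes from \eqref{R2}.

For $x,y\in[0,1]$ we have $y-x=y(1-x)-x(1-y)$, so
\[
|x-y|^t\le y^t(1-x)^t+x^t(1-y)^t.
\]
Hence $D_t\le4\int x^t\,d\mu\int(1-x)^t\,d\mu\le s_t^2$. Taking $t=q$ and $t=p$ gives \eqref{R4}; here $u>0$ because $\rho$ is not a Dirac mass.

Replacing $\mu$ by $(1-\ep)\mu+\ep\rho^*$ changes $D_t$ into
\[
D_t(\ep)=D_t+2\ep(s_t-D_t)+\ep^2(1-2s_t+D_t),
\]
and $4L^{-q}F(\ep,\eta)=\kappa e^{p\eta}D_p(\ep)/p-e^{q\eta}D_q(\ep)/q$. By \eqref{R1}, the terms of second order in $(\ep,\eta)$ are
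\[
\frac r{pq}(u-1+K)\,\ep^2+2rz\,\ep\eta+\frac{ru}2\,\eta^2.
\]
Thus (A3) gives \eqref{R5}.

If $\mu((0,1))=0$, then $\rho$ has two atoms, at $0$ and $L$. The equation $W_\rho'(0)=0$ gives $L=1$, and $W_\rho(0)=W_\rho(L)$ gives equal masses. If $\mu((0,1))>0$, then clearly $0<s_q<1$ and $a,\tau_p>0$. By \eqref{R4}, $qz\ge s_q(1-s_q)>0$, so $K>0$ by \eqref{R2}. Lastly, (A2) says that $\kappa\le p/q$, that is, $K\le1$.
\end{proof}

The next three lemmas are pointwise inequalities on $(0,1)$. The assumption $p\ge p^*(q)$ enters only through the first of them.

\begin{lem}\label{profile}
Let $p>q\ge2$ and $\phi(p)\le\phi(q)$. Then $p+q\ge2q^*>4.84$, and
\begin{equation}\label{hineq}
h\ge0,\qquad \frac{T_q-T_p}r\le\frac{\sigma_q-\sigma_p}r+\frac{4h}{pq}\qquad\text{on }[0,1].
\end{equation}
If in addition $p<3$, then $h>0$ on $(0,1)\setminus\{\frac12\}$, and either $h(\frac12)>0$ or $h''(\frac12)>0$.
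\end{lem}

\begin{proof}
By Jensen's inequality and the definitions of $\phi$ and $q^*$,
\begin{align*}
r\,2^{-(p+q)/2}\log2&\le2^{-q}-2^{-p}=p\phi(p)-q\phi(q)\\
&\le r\phi(q)\le r\phi(q^*)=r\,2^{-q^*}\log2.
\end{align*}
So $p+q\ge2q^*$. Next, $(2x-1)(x^{t-1}-(1-x)^{t-1})=\sigma_t-T_t$, and therefore
\[
(2x-1)h'(x)=\frac{pq}r\big[(T_q-T_p)-(\sigma_q-\sigma_p)\big].
\]
Thus the second inequality in \eqref{hineq} says that $(2x-1)h'\le4h$. Note that $h$ is symmetric about $\frac12$ and that $h(1)=h'(1)=0$.\medskip

\noindent$\bullet$ \emph{(Case $p\ge3$)} Fix $x\in(\frac12,1)$. The derivative of $t\mapsto x^{t-1}-(1-x)^{t-1}$ changes sign once, from positive to negative, and this function takes the same value at $t=2$ and $t=3$. So its value at $p$ is at most its value at $q$. This means that $h'\le0$ on $[\frac12,1]$, and \eqref{hineq} follows.\medskip

\noindent$\bullet$ \emph{(Case $p<3$)} Here $q>2$, because $\phi>\phi(2)$ on $(2,3)$. Put $v=(2x-1)^2$. From $\sigma_t=2^{1-t}\sum_k\binom t{2k}v^k$ we obtain $h(x)=H(v)=\sum_{k\ge0}h_kv^k$. Since $|\binom tn|=O(n^{-1-t})$, the series for $H$ and $H'$ converge absolutely on $[0,1]$. We have $H(1)=H'(1)=0$, and $h_0\ge0$ by \eqref{mid}. For $k\ge2$,
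\begin{gather*}
h_k=\frac{pq}r\big(B_k(q)-B_k(p)\big),\\
B_k(t)=\frac{2^{1-t}}{(2k)!}(t-1)(t-2)\prod_{j=3}^{2k-1}(j-t),
\end{gather*}
and $B_k>0$ on $(2,3)$. The ratio $B_k(q)/B_k(p)$ increases to infinity with $k$. So there is $n\ge2$ such that $h_k\le0$ for $2\le k<n$ and $h_k>0$ for $k\ge n$. As in Descartes' rule of signs, it follows that
\[
v^{-n}\big(vH'(v)-H(v)\big)=-h_0v^{-n}+\sum_{k\ge2}(k-1)h_kv^{k-n}
\]
is strictly increasing on $(0,1]$. It vanishes at $v=1$, so $vH'<H$ on $(0,1)$. Hence $(2x-1)h'=4vH'\le4h$. Moreover $H(v)/v$ decreases strictly to $0$ on $(0,1]$. Thus $H>0$ on $(0,1)$, and $h_1>0$ if $h_0=0$.
\end{proof}

\begin{lem}\label{ratio}
Let $p>q\ge2$.\\
(1) If $p+q\ge5$, then $T_q\le2^{r}\,T_p$.\\
(2) If $q\le\frac52$ and $p+q\ge4.84$, then $T_q\le e^{1.9r/q}\,T_p$.
\end{lem}

\begin{proof}
By symmetry let $0<x\le\frac12$, and put $\zeta=\log\frac{1-x}x\ge0$. The function
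\[
f(t)=-\partial_t\log\sigma_t(x)=\log\frac1{1-x}+\frac{\zeta}{1+e^{t\zeta}}
\]
is convex and nonincreasing for $t\ge0$. The quantity to be estimated, $\gamma=r^{-1}\log(T_q/T_p)$, is the mean of $f$ over $[q-2,p-2]$. This mean does not decrease if we enlarge the interval about its center, nor if we then move the right endpoint to the left. Hence, for $0\le j\le q-2$ and $2j<n\le p+q-4$,
\begin{equation}\label{mean}
\gamma\le\frac1{n-2j}\int_j^{n-j}f(t)\,dt.
\end{equation}
For $j=0$ and $n\le1$, this gives
\begin{equation}\label{mean0}
\gamma\le\frac1n\log\frac2{\sigma_n(x)}\le\frac{\log2}n.
\end{equation}
The choice $n=1$ proves (1).

For (2) we must show that $q\gamma\le1.9$. If $q\le2.3$, then \eqref{mean0} with $n=0.84$ gives $q\gamma\le2.3\log2/0.84<1.9$. If $2.45\le q\le2.5$, then \eqref{mean0} with $n=2q-4$ gives $q\gamma\le2.45\log2/0.9<1.9$.

For $2.3\le q\le2.45$ it suffices to prove $\gamma\le0.775$. If $x\ge\frac1{16}$, then $\sigma_{0.84}(x)\ge\sigma_{0.84}(\frac1{16})>1.044$, and \eqref{mean0} gives
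\[
\gamma\le\frac{\log(2/1.044)}{0.84}<0.775.
\]
If $x\le\frac1{16}$, we use the inequality $1+e^s\ge\frac72s$, which holds because $\frac72(\log\frac72-1)<1$. It gives $f(t)\le\log\frac{16}{15}+\frac2{7t}$. By \eqref{mean} with $j=0.3$ and $n=0.84$,
\[
\gamma\le\log\frac{16}{15}+\frac27\cdot\frac{\log1.8}{0.24}<0.775.\qedhere
\]
\end{proof}

\begin{lem}\label{largeq}
Let $p>q\ge\frac52$ and $\Gamma=(T_q-T_p)/r$. Then
\[
q\Gamma<1-\sigma_q\quad\text{and}\quad q\Gamma<\frac{1-\sigma_q}2+T_p\qquad\text{on }(0,1).
\]
\end{lem}

\begin{proof}
$\bullet$ \emph{(Case $q\le4$)} Put $\chi=q\min\{1,2^{q-3}\}$, so that $\chi\ge q/\sqrt2>q\log2$. For $s,t\ge0$ we have $q(s+t)^{q-2}\ge\chi(s^{q-2}+t^{q-2})$. Therefore
\[
1-\sigma_q(x)=q(q-1)\int_0^x\!\!\int_0^{1-x}(s+t)^{q-2}\,dt\,ds\ge\chi T_q(x).
\]
Let $\theta=2^{-r}$. Lemma \ref{ratio}(1) gives $T_p\ge\theta T_q$. By this and the convexity of $t\mapsto2^{-t}$,
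\[
\Gamma\le\frac{1-\theta}rT_q<\frac{(1+\theta)\log2}2\,T_q.
\]
So $q\Gamma<\chi T_q$, which proves the first inequality. Also
\[
q\Gamma-T_p<\Big(\frac{q(1+\theta)\log2}2-\theta\Big)T_q\le\max\Big\{\frac{q\log2}2,\ q\log2-1\Big\}T_q.
\]
The maximum is at most $\chi/2$. Indeed, for $q\le2.85$ we have $q\log2<2$, so the first entry is the larger one. For $2.85\le q\le4$ we have $\chi\ge0.9q$ and $q(\log2-0.45)<1$. This proves the second inequality.\medskip

\noindent$\bullet$ \emph{(Case $q\ge4$)} We show that $2q\Gamma<1-\sigma_q$. For $x=e^{-t}\in(0,1)$,
\begin{align*}
\frac{x-x^q}{x^{q-1}(1-x)}&=e^{(q-2)t/2}\,\frac{\sinh((q-1)t/2)}{\sinh(t/2)}\\
&\ge\frac e2(q-1)(q-2)\,t>2qt,
\end{align*}
where we used $e^s\ge es$ and $3e>8$. Since $(1-x^r)/r\le t$, this gives
\[
2q(1-x)\,\frac{x^{q-1}-x^{p-1}}r<x-x^q.
\]
Adding the same inequality at $1-x$ completes the proof.
\end{proof}

These lemmas lead to the following rigidity statement, which is the main step.

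\begin{prop}\label{rigid}
Let $p>q\ge2$ and $p\ge p^*(q)$. If $(\rho,L)$ is admissible, then $L=1$ and $\rho=\rho^*$.
\end{prop}

\begin{proof}
By Lemma \ref{relations}, it is enough to derive a contradiction from $\mu((0,1))>0$. Integrating \eqref{hineq} gives
\begin{equation}\label{integrated}
I\ge0,\qquad g\le a+\frac{4I}{pq}.
\end{equation}

\noindent$\bullet$ \emph{(Case $q\ge\frac52$)} Put $b=1-s_q\in(0,1)$. By \eqref{R4}, we have $qz\ge b(1-b)$ and $q^2z^2/u\ge b^2$. By \eqref{R3} and $I\ge0$, we have $1-s_p\le\frac pq b$. Thus \eqref{R5} and \eqref{R3} give
\[
\frac{2p}q\,b^2\le u-1+K=K(1-s_p)-I\le\frac pq\,Kb.
\]
Hence $2b\le K\le1$, and by \eqref{R2},
\begin{equation}\label{lowerg}
qg=qz+K\tau_p\ge b(1-b)+2b\tau_p.
\end{equation}
On the other hand, Lemma \ref{largeq} gives $qg<b$ and $qg<\frac b2+\tau_p$. The latter, together with \eqref{lowerg}, yields $(1-2b)(\frac b2-\tau_p)<0$. Since $b\le\frac12$, we get $\tau_p>\frac b2$. But then \eqref{lowerg} gives $qg>b$, a contradiction.\medskip

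\noindent$\bullet$ \emph{(Case $2\le q\le\frac52$)} We set $Q=q/p$, $\om=2Q-1$, $M=\kappa s_p$, and normalize as follows:
\[
\xi=\frac{pz}M,\qquad k=\frac K{Q\kappa},\qquad N=\frac1\kappa,\qquad J=\frac IM,\qquad G=\frac{pg}M.
\]
Then
\[
u=M(1-\xi),\qquad Ks_p=QkM,\qquad N=1-k+Qk,\qquad 1-K=\frac{1-k}N.
\]
In particular $0<\xi<1$ and $0<k\le1$. The identities \eqref{R2} and \eqref{R3} become
\begin{equation}\label{normalized}
\frac{pa}M=k-\xi,\qquad G=\xi+\frac{k\tau_p}{NM},\qquad J=\frac1M-(1-\xi)-Qk.
\end{equation}
Put $w=k-2\xi$. By \eqref{integrated} and \eqref{normalized},
\begin{equation}\label{gap}
J\ge0,\qquad 0<G-\xi\le w+\frac{4J}q.
\end{equation}

\emph{Step 1: an upper bound for $G-\xi$.} Let $k_0=2\xi+\om\xi^2$. The inequalities $u\le\kappa s_p^2$ and \eqref{R5} read
\[
\frac{1-\xi}M\le N,\qquad (1-k)\,\frac{1-\xi}M\le N(1-k_0).
\]
They imply
\[
\frac{1-\xi}M\le1-\max\{k,k_0\}+Qk.
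\]
For $k\ge k_0$ this is the first inequality. For $k<k_0$, the second one gives $k_0\le1$, and we may divide it by $1-k$ and use $(1-k_0)/(1-k)\le1$. Substituting in the formula for $J$, we find
\begin{equation}\label{Jbound}
0\le(1-\xi)J\le Q\xi w-(w-\om\xi^2)_+.
\end{equation}
Hence $w\ge0$. If $w=0$, then $J=0$, contrary to \eqref{gap}. So $w>0$. Since $Q\xi<1$, \eqref{Jbound} now forces $\om>0$, that is, $r<q$.

Write $w=w_0+w_1$, where $w_0=\min\{w,\om\xi^2\}>0$ and $w_1=(w-\om\xi^2)_+$. Then \eqref{Jbound} gives
\[
J\le\frac{Q\xi w_0}{1-\xi}-w_1.
\]
As $q<4$, we conclude from \eqref{gap} that
\begin{equation}\label{upper}
(1-\xi)(G-\xi)\le w_0\Big(1-\xi+\frac{4\xi}p\Big).
\end{equation}

\emph{Step 2: a lower bound for $G-\xi$.} By Lemmas \ref{profile} and \ref{ratio}(2), we have $\tau_q\le e^{s}\tau_p$ with $s=1.9r/q<2$. Since $e^s-1\le s/(1-s/2)$, it follows that
\[
\tau_p\ge\Big(\frac{q}{1.9}-\frac r2\Big)g\ge\frac{10}{19}(q-r)\,g=p\beta g,\qquad\text{where }\beta=\frac{10}{19}\,\om.
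\]
So \eqref{normalized} gives $G(N-\beta k)\ge\xi N>0$. Because $\beta\ge Q-\frac12$, we have $0<N-\beta k\le1-\frac k2$. Using $k\ge2\xi+w_0$, we get
\[
G-\xi\ge\frac{\beta k\xi}{N-\beta k}\ge\frac{\beta\xi(2\xi+w_0)}{1-\xi-w_0/2}\ge\frac{\beta\xi}{1-\xi}(2\xi+w_0)\Big(1+\frac{w_0}2\Big).
\]
Since $\om\xi^2\ge w_0$ and $\beta\ge\om/2$, this yields
\begin{equation}\label{lower}
(1-\xi)(G-\xi)\ge w_0\Big(\frac{20}{19}+\frac{\om\xi(1+\xi)}2\Big).
\end{equation}

\emph{Step 3: the contradiction.} Put $A=8-p-2q$, so that $\frac4p-1-\frac\om2=\frac A{2p}$. Comparing \eqref{upper} and \eqref{lower}, we obtain
\[
\frac1{19}\le\frac{A}{2p}\,\xi-\frac\om2\,\xi^2.
\]
Thus $A>0$. We maximize over $\xi$, and use $A\le2q-p$, which holds because $q\ge2$:
\[
\frac1{19}\le\frac{A^2}{8p(2q-p)}\le\frac A{8p}.
\]
But $p+q>4.84$ by Lemma \ref{profile}, so
\[
\frac Ap\le\frac{3.16-q}{4.84-q}\le\frac{1.16}{2.84}<\frac8{19}.
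\]
This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If an even continuous potential tends to $+\infty$ at infinity, then its interaction energy attains its minimum on $\cP(\R)$; see \cite{sst}, or \cite{cft} for power laws. So a $d_\la$-local minimizer exists. If $p\ge p^*(q)$, every such measure is a translate of $\rho^*$, by Lemma \ref{necessary} and Proposition \ref{rigid}. This proves (1).

If $p<p^*(q)$, then $h(\frac12)<0$ by \eqref{mid}. Hence $W_{\rho^*}(\frac12)<2E(\rho^*)$, and (2) follows from Lemma \ref{necessary}.
\end{proof}

\section{Proof of Theorem \ref{sub}}

Fix $2<q<q^*$ and let $p_0=p^*(q)\in(q,3)$. We first determine the shape of local minimizers for $p$ near $p_0$, and then compute them.

\begin{lem}\label{three}
There is $p_1\in(q,p_0)$ such that for $p_1<p<p_0$ and $1\le\la<\infty$, every $d_\la$-local minimizer is a translate of
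\[
\frac{1-m}2(\delta_0+\delta_L)+m\delta_{L/2}
\]
for some $m\in(0,1)$ and $L>0$. Moreover, $m\to0$ and $L\to1$ as $p\nearrow p_0$.
\end{lem}

\begin{proof}
Let $p_n\nearrow p_0$, and let $\rho_n$ be a $d_{\la_n}$-local minimizer for the potential $V_n=V_{p_n,q}$. It suffices to prove the assertions along a subsequence. In this proof $V$ and $h$ refer to the exponents $(p_0,q)$.

Translate $\rho_n$ as in Lemma \ref{necessary}, obtaining admissible pairs $(\rho_n,L_n)$. By (A2) the numbers $L_n$ are bounded. We may therefore assume that $L_n\to L$ and that $\rho_n\to\rho$ weakly. Since $V_n\to V$ in $C^2_{\rm loc}(\R)$, the functions $W_n=V_n*\rho_n$ converge to $W_\rho$ in $C^2_{\rm loc}(\R)$, and (A1)--(A3) pass to the limit. By Proposition \ref{rigid}, $L=1$ and $\rho=\rho^*$.

By \eqref{mid} and Lemma \ref{profile}, the zeros of $W_{\rho^*}-2E(\rho^*)$ in $[0,1]$ are exactly $0$, $\frac12$ and $1$, and
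\[
W_{\rho^*}''(\tfrac12)=V''(\tfrac12)>0.
\]
Also $W_{\rho^*}''(0)=W_{\rho^*}''(1)=\frac12(p_0-q)>0$, because $q>2$. So for large $n$, the function $W_n$ is strictly convex on fixed small intervals around these three points, and its minimum points in $[0,L_n]$ lie in those intervals. By \eqref{EL}, each interval contains at most one point of $\supp(\rho_n)$. Omitting the index $n$ from the masses and from $\eta$, we may write
\[
\rho_n=m_0\delta_0+m\delta_{L_n/2+\eta}+m_1\delta_{L_n},
\]
where $m_0,m_1\to\frac12$ and $m,\eta\to0$. Here $m>0$, since otherwise $\rho_n=\rho^*$ by Lemma \ref{relations}, contrary to Theorem \ref{main}(2).

It remains to prove symmetry. Put $x_\pm=L_n/2\pm\eta$ and $\Delta=m_1-m_0$. The equations $W_n(0)=W_n(L_n)$ and $W_n'(x_+)=0$ read
\begin{align*}
\Delta\,V_n(L_n)&=m\big(V_n(x_-)-V_n(x_+)\big),\\
m_0\big(V_n'(x_+)-V_n'(x_-)\big)&=\Delta\,V_n'(x_-).
\end{align*}
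Since $V(1)\ne0$ and $V''(\frac12)\ne0$, they imply $|\Delta|\le Cm|\eta|$ and $|\eta|\le C|\Delta|$, with $C$ independent of $n$. As $m\to0$, we conclude that $\Delta=\eta=0$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $p_1<p<p_0$. A global minimizer exists, so it is enough to show that $m$ and $L$ in Lemma \ref{three} have the stated values. For $\mu=(1-m)\rho^*+m\delta_{1/2}$ we compute
\begin{gather*}
s_{t-1}=1-c_tm,\qquad D_t=(1-m)(1-c_tm),\\
s_t-D_t=\frac m2\,(1+c_t-2c_tm).
\end{gather*}
By \eqref{R1}, we have $L^{p-q}=s_{q-1}/s_{p-1}$ and
\[
\frac{s_p-D_p}{p\,s_{p-1}}=\frac{s_q-D_q}{q\,s_{q-1}}.
\]
These are the formula for $L$ and equation \eqref{mass}. The left side of \eqref{mass} minus the right side equals $4(\phi(p)-\phi(q))>0$ at $m=0$, and $\frac1p-\frac1q<0$ at $m=1$. The denominators are positive on $[0,1]$, and clearing them gives a quadratic equation. Hence there is exactly one solution in $(0,1)$.
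\end{proof}

\section{Further observations}

Optimizing over dilations turns the global part of Theorem \ref{main} into a sharp improvement of H\"older's inequality for differences of independent copies. The case $(p,q)=(3,2)$ is equivalent to a result of \cite{dlm1}.

\begin{prop}\label{moments}
Let $p>q\ge2$. The inequality
\[
\|X-Y\|_p\ge2^{\frac1q-\frac1p}\,\|X-Y\|_q
\]
holds for all i.i.d.\ real random variables $X,Y\in L^p$ if and only if $p\ge p^*(q)$. In that case, equality holds exactly when $X$ is constant or uniformly distributed on two points.
\end{prop}

\begin{proof}
If $X$ is not constant, the least energy among the laws of $cX$, $c>0$, is
\[
-\frac r{2pq}\bigg(\frac{\|X-Y\|_q}{\|X-Y\|_p}\bigg)^{pq/r}.
\]
Since $E(\rho^*)=-r/(4pq)$, the claim follows from Theorem \ref{main}.
\end{proof}

Our arguments use the two endpoints of the support and are confined to the line. We close with two questions that they leave open.\smallskip

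\noindent{\bf Q1.} What is the smallest possible $p_1(q)$ in Theorem \ref{sub}, and does uniqueness persist below it? For fixed $p\in(2,3)$, the number of atoms of a global minimizer tends to infinity as $q\searrow2$ \cite{davies}, so further transitions must occur.\smallskip

\noindent{\bf Q2.} For $d\ge2$ and $p>\alpha_{\Delta^d}(q)$, is the regular simplex the only $d_\la$-local minimizer up to rigid motions?

\begin{thebibliography}{99}

\bibitem{ags} \textsc{L. Ambrosio, N. Gigli, G. Savar\'e}, \textit{Gradient flows in metric spaces and in the space of probability measures}, second edition, Birkh\"auser, Basel (2008)

\bibitem{bclr} \textsc{D. Balagu\'e, J. A. Carrillo, T. Laurent, G. Raoul}, \textit{Dimensionality of local minimizers of the interaction energy}, Arch. Ration. Mech. Anal. 209, 1055--1088 (2013)

\bibitem{cfp} \textsc{J. A. Carrillo, A. Figalli, F. S. Patacchini}, \textit{Geometry of minimizers for the interaction energy with mildly repulsive potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34, 1299--1308 (2017)

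\bibitem{cft} \textsc{R. Choksi, R. C. Fetecau, I. Topaloglu}, \textit{On minimizers of interaction functionals with competing attractive and repulsive potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32, 1283--1305 (2015)

\bibitem{davies} \textsc{C. Davies}, \textit{Bounds and limiting minimizers for a family of interaction energies}, arXiv:2404.02322 (2024)

\bibitem{dlm1} \textsc{C. Davies, T. Lim, R. J. McCann}, \textit{Classifying minimum energy states for interacting particles: spherical shells}, SIAM J. Appl. Math. 82, 1520--1536 (2022); arXiv:2107.11718

\bibitem{dlm2} \textsc{C. Davies, T. Lim, R. J. McCann}, \textit{Classifying minimum energy states for interacting particles: regular simplices}, Comm. Math. Phys. 399, 577--598 (2023); arXiv:2109.07091

\bibitem{frank} \textsc{R. L. Frank}, \textit{Minimizers for a one-dimensional interaction energy}, Nonlinear Anal. 216, 112691 (2022); arXiv:2109.08929

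\bibitem{kkls} \textsc{K. Kang, H. K. Kim, T. Lim, G. Seo}, \textit{Uniqueness and characterization of local minimizers for the interaction energy with mildly repulsive potentials}, Calc. Var. Partial Differential Equations 60, Paper No. 15 (2021); numbering refers to arXiv:1907.07004

\bibitem{lm} \textsc{T. Lim, R. J. McCann}, \textit{Isodiametry, variance, and regular simplices from particle interactions}, Arch. Ration. Mech. Anal. 241, 553--576 (2021); arXiv:1907.13593

\bibitem{ls} \textsc{T. Lim, G. Seo}, \textit{Uniqueness and shape of simplex ground states for aggregation--diffusion energies with mild repulsion}, arXiv:2611.02890 (2026)

\bibitem{sst} \textsc{R. Simione, D. Slep\v cev, I. Topaloglu}, \textit{Existence of ground states of nonlocal-interaction energies}, J. Stat. Phys. 159, 972--986 (2015)

\end{thebibliography}

\end{document}
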